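\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmAB}{Theorem AB}
\newtheorem*{propC}{Proposition C}

\title[A short proof of Motte's theorem]{A short proof of Motte's theorem on the Malle conjecture and the Grunwald problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12E25, 12F12; Secondary 11R32, 11R45}
\keywords{Malle conjecture, Grunwald problem, specialization, divisor bound}

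\begin{document}

\begin{abstract}
Let $K$ be a number field and $F/K(T)$ a regular Galois extension of group $G$. Motte, extending work of D\`ebes over $\Q$, showed that at least $y^{(1-1/|G|)/\delta}$ distinct specializations of $F/K(T)$ have group $G$, discriminant of norm at most $y$, and prescribed Frobenius at a set of primes growing with $y$. Here $\delta$ is an explicit constant. We give a short proof in which the self-twisted cover and the determinant method are replaced by the divisor bound in one fixed number field. The proof yields the larger exponent $1/\delta$, which D\`ebes had obtained under Lang's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Malle conjecture}
Throughout, $G$ is a non-trivial finite group and $K$ is a number field. Let $N(K,G,y)$ count the Galois extensions $E/K$ inside $\overline K$ that have group $G$ and whose discriminant $d_{E/K}$ has norm at most $y$. Malle \cite{Ma} predicts that this number grows like a specific power of $y$. D\`ebes \cite{De} proved a lower bound by some power of $y$ when $K=\Q$ and $G$ is a \emph{regular} Galois group over $K$, meaning the group of a Galois extension $F/K(T)$ with $F\cap\overline K=K$. Motte \cite{Mo} extended this to all number fields. With the exponent obtained below, his result reads as follows.

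\begin{thmA}
There is a number field $K_0$ and an exponent $\alpha>0$ such that, for every number field $K\supset K_0$, we have $N(K,G,y)\ge y^{\alpha}$ for all large $y$. Any field over which $G$ has a regular realization can serve as $K_0$. If that realization has $r$ branch points, one can take $\alpha=1/(r|G|)$.
\end{thmA}

\subsection{The Grunwald problem}
An \emph{unramified Grunwald problem} for $G$ over $K$ consists of a finite set $S$ of primes of $K$ and, for each $\ip\in S$, an unramified extension $E^{\ip}/K_{\ip}$ whose group embeds in $G$. Let $M/K$ be a finite Galois extension in which the primes of $S$ split completely. An \emph{$M$-solution} is a Galois extension $E/M$ of group $G$ whose completion at a chosen prime of $M$ above $\ip$ is $E^{\ip}$, for each $\ip\in S$. Motte's second application is the following.

\begin{thmB}
There is a finite set $S_{\rm exc}$ of primes of $K$ such that every unramified Grunwald problem for $G$ with $S\cap S_{\rm exc}=\emptyset$ has infinitely many $M$-solutions, for some $M$ as above. If $G$ is a regular Galois group over $K$, this holds with $M=K$.
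\end{thmB}

Both statements come from the main theorem of \cite{Mo}, called theorem AB, which counts specializations subject to local conditions. Our purpose is to give a short proof of that theorem. It is stated in \S\ref{ss:AB}, in a stronger form.

\subsection{The diophantine ingredient}
It is not hard to find many $t\in O_K$ of bounded height for which the specialization $F_t/K$ has the required group and local behaviour. The difficulty is to show that many of the fields $F_t$ are distinct. D\`ebes and Motte bound the number of $t$ giving \emph{each} field. They turn these $t$ into integral points on twisted curves, control the equations of the twists with the self-twisted cover, and count the points by the determinant method of Heath-Brown and Walkowiak. Extending that method to number fields takes up the longest section of \cite{Mo}; see \cite{PS} for later refinements.

We count instead the \emph{pairs} $(t,t')$ giving the same field, and we sort them by the difference $t'-t$. Let $\beta$ be a finite branch point, of ramification index $e$. The field $F_t$ nearly determines $t-\beta$ modulo $e$-th powers, so the only diophantine fact we need is the following consequence of the divisor bound. The \emph{height} $H(u)$ of an algebraic integer $u$ is the largest modulus of its conjugates.

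\begin{propC}
Fix a number field $L$ and an integer $e\ge2$. For non-zero $h\in O_L$, the number of non-zero $u\in O_L$ such that
\[
H(u)\le B,\qquad H(u+h)\le B,\qquad (u+h)/u\in L^{\times e}
\]
is at most $B^{o(1)}$ as $B\to\infty$, uniformly in $h$.
\end{propC}

The idea of separating specializations by their ramification is due to Dvornicich and Zannier \cite{DZ}, who trace it back to Davenport, Lewis and Schinzel. Bilu \cite[corollary 1.4]{Bi} extended their result to number fields: the $t\in O_K$ of height at most $B$ give $\gg B^{[K:\Q]}/\log B$ distinct fields (see also \cite{BG,BL}). Together with the quantitative Hilbert irreducibility theorem, this already yields theorem A. It does not yield theorem AB, whose local conditions may retain a proportion of the parameters far smaller than $1/\log B$. Zannier \cite{Za} bounds, under additional hypotheses, how often one given field occurs. For the fields $\Q(\sqrt{P(t)})$, a bound for pairs is deduced in \cite[lemma 4.1]{BWX} from Pell equations and the theorem of Evertse and Silverman \cite{ES}.

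Our proof of proposition C borrows from Siegel's treatment of the equation $y^e=P(t)$ (see \cite{ES}) the device of subtracting two $e$-th roots. Siegel uses one parameter and several branch points. We use two parameters and one branch point, so no hypothesis on the cover and no theorem on unit equations is needed. The local half of the proof (\S\ref{ss:local}) follows \cite{DG,De,Mo}, with small changes. We neither use nor reprove Motte's estimates for points on plane curves.

In \S\ref{s:two} we state two specialization results and deduce theorems AB, A and B from them. Proposition C is proved in \S\ref{s:C}, and the two specialization results in \S\ref{s:proofs}. The implications are:
\[
\left.\begin{array}{r}
\text{theorem \ref{th:H}}\\[2pt]
\text{proposition C}\ \Longrightarrow\ \text{theorem \ref{th:HM}}
\end{array}\right\}
\ \Longrightarrow\ \text{theorem AB}\ \Longrightarrow\ \text{theorems A and B}.
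\]

\section{The specialization results and their consequences}\label{s:two}

Fix a regular Galois extension $F/K(T)$ of group $G$, and let $f:X\to\PP$ be the corresponding cover. Put $n=|G|$ and $\rho=[K:\Q]$. Let $g$ be the genus of $X$ and $r$ the number of branch points. The Riemann--Hurwitz formula gives $r\ge2$.

Let $R$ be the integral closure of $K[T]$ in $F$. For $t\in K$, the \emph{specialization} $F_t\subset\overline K$ is the residue field of $R$ at a prime above $T-t$. It is Galois over $K$. If $t$ is not a branch point, its group is a subgroup of $G$, defined up to conjugation. We say that $F_t$ \emph{has group $G$} if $[F_t:K]=n$; in that case $t$ is not a branch point.

A prime $\ip$ of $K$ is \emph{good} if it does not divide $n$, no two branch points meet modulo a prime above $\ip$, and there is no vertical ramification at $\ip$. The last condition means that the normalization of $\PP_{O_{\ip}}$ in $FK_{\ip}$ is unramified above the generic point of the special fibre. All but finitely many primes are good \cite{DG}. Put
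\[
S(x)=\{\ip \text{ good} \ :\ N\ip\ge 4g^2,\ \ \ip \text{ lies over a prime number } p\le x\}.
\]
A \emph{Frobenius data} $\cF$ on a set $S$ of primes assigns to each $\ip\in S$ a non-empty union $\cF_{\ip}$ of conjugacy classes of $G$. We say that $F_t$ \emph{satisfies} $\cF$ if, at each $\ip\in S$, it is unramified with Frobenius in $\cF_{\ip}$.

Implied constants, and the terms $o(1)$ as $B\to\infty$, may depend on $F/K(T)$ and on the number $\eta$ below. They never depend on $t$, $\cF$ or $\cH$.

\subsection{The two statements}

\begin{theorem}[Hilbert type]\label{th:H}
There is an integer $a\ge1$, depending only on $F/K(T)$, with the following property. Fix $0<\eta<1$. For large $B$ and every Frobenius data $\cF$ on $S(\eta\log B)$, there are at least $B^{\rho-o(1)}$ elements $t\in O_K$ with $H(t)\le B$ such that $F_{t/a}$ has group $G$ and satisfies $\cF$.
\end{theorem}

\begin{theorem}[Hilbert--Malle type]\label{th:HM}
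Let $\cH$ be any set of elements $t\in O_K$ such that $H(t)\le B$ and $F_t$ has group $G$. The number $\cN(\cH)$ of distinct fields $F_t$ with $t\in\cH$ satisfies
\[
\cN(\cH)\ \ge\ \frac{|\cH|^2}{B^{\rho+o(1)}}.
\]
\end{theorem}

The bound of \cite[theorem 2.2]{Mo} is essentially $|\cH|/B^{\rho/n}$. Ours is weaker for sparse sets, but stronger for the sets supplied by theorem \ref{th:H}.

\subsection{The main theorem}\label{ss:AB}
Let $\delta_F$ be the degree of the discriminant of a $K[T]$-basis of $R$. If $e_\beta$ denotes the ramification index above $\beta$, then
\[
\delta_F=\sum_{\beta\in\overline K} n\,(1-1/e_\beta)<rn .
\]
Let $N(F/K(T),y,\cF)$ be the number of distinct fields $F_t$, $t\in K$, that have group $G$, satisfy $\cF$, and have $N_{K/\Q}(d_{F_t/K})\le y$.

\begin{thmAB}
Let $\delta>\delta_F$. If $y$ is large enough in terms of $F/K(T)$ and $\delta$, then every Frobenius data $\cF$ on $S\bigl(\frac{\log y}{\rho\delta}\bigr)$ satisfies
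\[
N(F/K(T),y,\cF)\ \ge\ y^{1/\delta}.
\]
\end{thmAB}

Let us check that this contains theorem AB of \cite{Mo}, where the lower bound is $y^{(1-1/n)/\delta}$. There $\delta$ must exceed the degree $\delta_P$ of the discriminant of the minimal polynomial $P(T,Y)$ of a primitive element $z\in R$. Since $K[T][z]\subset R$, we have $\delta_P\ge\delta_F$. The Frobenius data there is given on the good primes over the interval $[p_0,\frac{\log y}{2\rho\delta}]$, for a certain $p_0>r^2g^2\ge4g^2$. These primes belong to our set, and the data can be extended to it by putting $\cF_{\ip}=G$.

The example $F=\Q(\sqrt T)$, for which $\delta_F=1$, shows that $\delta_F$ cannot in general be replaced by a smaller number.

\subsection{Theorem AB from theorems \ref{th:H} and \ref{th:HM}}

\begin{lemma}\label{lem:disc}
Let $B\ge1$ and $t\in O_K$ with $H(t)\le B$. If $F_t$ has group $G$, then $N_{K/\Q}(d_{F_t/K})\ll B^{\rho\delta_F}$.
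\end{lemma}

\begin{proof}
Fix a $K[T]$-basis of $R$. After multiplying it by a positive integer, we may assume that its elements are integral over $O_K[T]$. Its discriminant $D(T)$ has degree $\delta_F$. As $[F_t:K]=n$, we have $F_t=R/(T-t)R$. So the basis specializes to a $K$-basis of $F_t$ made of algebraic integers, with discriminant $D(t)\neq0$. Hence $d_{F_t/K}$ divides $D(t)$, and $|N_{K/\Q}(D(t))|\ll B^{\rho\delta_F}$.
\end{proof}

\begin{proof}[Proof of theorem AB]
Choose $\delta'$ with $\delta_F<\delta'<\delta$. Put $B=y^{1/(\rho\delta')}$ and $\eta=\delta'/\delta$, so that $\eta\log B=\frac{\log y}{\rho\delta}$. Let $\cH$ be the set of elements $t$ given by theorem \ref{th:H}. The field $F_{t/a}$ is the specialization at $t$ for the coordinate $aT$, and this change of coordinate does not affect $\delta_F$. We apply lemma \ref{lem:disc} and theorem \ref{th:HM} in that coordinate. The fields $F_{t/a}$, $t\in\cH$, have discriminant of norm $\ll y^{\delta_F/\delta'}$, hence at most $y$ for large $y$. Their number is at least
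\[
|\cH|^2B^{-\rho-o(1)}\ \ge\ B^{\rho-o(1)}=y^{1/\delta'-o(1)},
\]
which exceeds $y^{1/\delta}$ for large $y$.
\end{proof}

\subsection{Theorems A and B from theorem AB}
These deductions are the same as in \cite{Mo}.

By Riemann's existence theorem, $G$ has a regular realization over some number field $K_0$. Any such realization gives, by extension of scalars, one over every $K\supset K_0$ with the same branch points. Theorem AB with $\delta=rn$ gives theorem A. More generally, every exponent $\alpha<1/\delta_F$ is admissible.

For theorem B, suppose first that $G$ has a regular realization $F/K(T)$. Let $S_{\rm exc}$ consist of the primes that are not good or have norm less than $4g^2$. For $\ip\in S$, let $\cF_{\ip}$ be the class of an element of $G$ of order $[E^{\ip}:K_{\ip}]$, and put $\cF_{\ip}=G$ at other primes. An unramified extension of $K_{\ip}$ is determined by its degree. So for large $y$ all the fields counted in theorem AB are $K$-solutions, and their number tends to infinity.

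The general case reduces to this one by a result of D\`ebes and Ghazi \cite[\S5]{DG} (see also \cite[\S2.4]{Mo}), which we use nowhere else: \emph{given $G$ and $K$, there are an integer $g$ and a finite set $S_1$ of primes such that, for each finite set $S$ disjoint from $S_1$, there are a finite Galois extension $M/K$, totally split at $S$, and a regular Galois extension $F/M(T)$ of group $G$ and genus $g$ for which all primes above $S$ are good.} Let $S_{\rm exc}$ consist of $S_1$ and the primes of norm less than $4g^2$, and apply the first case over $M$.

\subsection{Non-Galois extensions}
Suppose that $G$ is a transitive permutation group, with point stabilizer $G(1)$. If $E/K$ is Galois of group $G$, the subfield $E^{G(1)}$ has Galois closure $E$, and its discriminant divides $d_{E/K}$. Distinct fields $E$ thus give distinct subfields, and the lower bound $y^{1/\delta}$ also holds for extensions with this permutation group. This recovers the result of \cite[\S2.5]{Mo}.

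\section{Proof of proposition C}\label{s:C}

In this section, implied constants depend only on $L$ and $e$. Put $\ell=[L:\Q]$. We write $\tau(k)$ for the number of divisors of an integer $k\ge1$, and we use the classical bound $\tau(k)\ll_\varepsilon k^\varepsilon$. Its analogue in $O_L$ is also well known.

\begin{lemma}\label{lem:div}
A non-zero element of $O_L$ of height at most $B$ has at most $B^{o(1)}$ divisors $w\in O_L$ with $H(w)\le B$.
\end{lemma}

\begin{proof}
Let $k\le B^{\ell}$ be the absolute value of its norm. The ideal $wO_L$ divides $kO_L$, which leaves at most $\tau(k)^{\ell}\le B^{o(1)}$ possibilities for it. Since $|N_{L/\Q}(w)|\ge1$, each conjugate of $w$ has modulus between $B^{-\ell}$ and $B$. So two such $w$ generating the same ideal differ by a unit whose logarithmic embedding has size $O(\log B)$. On units, this embedding has finite kernel and discrete image. Hence there are $O((\log B)^{\ell})$ such units.
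\end{proof}

\begin{proof}[Proof of proposition C]
For each $u$ to be counted, choose $\xi\in L$ with $u+h=u\xi^e$, and put
\[
w=u\,(\xi-1)^e\in L.
\]
Let $\theta$ be an $e$-th root of $u$ in $\overline\Q$. Then $\theta'=\xi\theta$ is an $e$-th root of $u+h$, so $\theta$ and $\theta'$ are algebraic integers of height at most $B^{1/e}$. We have $w=(\theta'-\theta)^e$, and $\theta'-\theta$ divides $\theta'^e-\theta^e=h$. Therefore
\[
w\in O_L,\qquad w\mid h^e,\qquad H(w)\le 2^eB .
\]
Also $H(h^e)\le(2B)^e$. By lemma \ref{lem:div}, applied with $(2B)^e$ in place of $B$, there are at most $B^{o(1)}$ possible values of $w$, and none of them is zero.

Now fix $w$. Since $h=u(\xi^e-1)$, the element $\xi$ is a root of
\[
h\,(Z-1)^e-w\,(Z^e-1).
\]
As $e\ge2$, the derivative of this polynomial at $Z=1$ is $-ew\ne0$, so the polynomial is not zero. There are thus at most $e$ values of $\xi$, and each of them determines $u=h/(\xi^e-1)$.
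\end{proof}

\section{Proofs of the specialization results}\label{s:proofs}

\subsection{Proof of theorem \ref{th:H}}\label{ss:local}
Let $\ip$ be a good prime of norm $q$, and let $\sigma\in G$. Let $\chi:\Gal(\overline{K_{\ip}}/K_{\ip})\to G$ be the unramified homomorphism sending the Frobenius to $\sigma$. If $t\in K_{\ip}$ is not a branch point, the Galois action on $f^{-1}(t)$ defines a homomorphism $\Gal(\overline{K_{\ip}}/K_{\ip})\to G$ up to conjugation. Let $U(\ip,\sigma)$ be the set of those $t$ for which it is conjugate to $\chi$. For $t\in K\cap U(\ip,\sigma)$, the field $F_t$ is unramified at $\ip$, with Frobenius conjugate to $\sigma$ in $G$.

We use two standard facts.
\begin{itemize}
\item \emph{Twisting} \cite[lemma 2.1]{DG}. There is a cover $\tilde f:\tilde X\to\PP$ over $K_{\ip}$, isomorphic to $f$ over the fixed field of $\ker\chi$, such that $U(\ip,\sigma)$ is the set of points of $\tilde f(\tilde X(K_{\ip}))$ other than $\infty$ and the branch points.
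\item \emph{Good reduction of tame covers} (Grothendieck, Fulton \cite{Fu}; see \cite[\S2]{DG}). Since $\ip$ is good and $\chi$ is unramified, the normalization $\mathcal X$ of $\PP_{O_{\ip}}$ in $\tilde X$ is smooth and projective over $O_{\ip}$, with geometrically connected fibres of genus $g$. The map $\mathcal X\to\PP_{O_{\ip}}$ is finite flat of degree $n$, and \'etale outside the closure of the branch points.
\end{itemize}

\begin{lemma}\label{lem:local}
{\rm (a)} If $q\ge4g^2$, then $U(\ip,\sigma)$ contains a non-empty open subset of $K_{\ip}$.

{\rm (b)} If $q$ is large enough in terms of $n,g,r$, then $U(\ip,\sigma)$ contains at least $q/(2n)$ residue classes of $O_{\ip}$ modulo $\ip$.
\end{lemma}

\begin{proof}
Weil's bound gives $|\mathcal X(\F_q)|\ge q+1-2g\sqrt q$.

(a) This number is positive. By Hensel's lemma, a point of $\mathcal X(\F_q)$ lifts to infinitely many points of $\tilde X(K_{\ip})$. Choose a lift lying neither above $\infty$ nor above a branch point. Near it, $\tilde f:\tilde X(K_{\ip})\to\PP(K_{\ip})$ is a local homeomorphism.

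(b) The image of $\mathcal X(\F_q)$ in $\PP(\F_q)$ has at least $(q+1-2g\sqrt q)/n$ elements. Remove $\infty$ and the reductions of the branch points, which are at most $r+1$ elements in all. For large $q$, at least $q/(2n)$ elements remain. The cover is \'etale above them, so by Hensel's lemma each $t\in O_{\ip}$ reducing to one of them lies in $\tilde f(\tilde X(K_{\ip}))$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:H}]
Fix $q_0\ge4g^2$ such that every prime of $K$ over a prime number $p>q_0$ is good and satisfies lemma \ref{lem:local}(b). The set $S(q_0)$ is finite. By lemma \ref{lem:local}(a), there are positive integers $a$ and $b$, with no prime factor greater than $q_0$, such that $aU(\ip,\sigma)$ contains a residue class of $O_{\ip}$ modulo $b$ for all $\ip\in S(q_0)$ and all $\sigma\in G$. Indeed, it suffices to take first $a$ and then $b$ to be high powers of $\prod_{p\le q_0}p$. At a prime $\ip$ over $p>q_0$, the integer $a$ is a unit, so $aU(\ip,\sigma)$ contains a proportion at least $1/(2n)$ of the residue classes modulo $\ip$.

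Put $x=\eta\log B$ and $x'=\frac{1+\eta}{2}\log B$. For $\ip\in S(x)$, choose $\sigma_{\ip}\in\cF_{\ip}$. For $\ip\in S(x')\setminus S(x)$, choose the $\sigma_{\ip}$ so that every element of $G$ occurs. This is possible for large $B$, by the prime number theorem. Suppose that $t\in O_K$ satisfies
\begin{equation}\label{eq:cond}
t\in aU(\ip,\sigma_{\ip})\qquad\text{for all }\ip\in S(x').
\end{equation}
Then $F_{t/a}$ satisfies $\cF$, and its group meets every conjugacy class of $G$. By Jordan's lemma, a finite group is not the union of the conjugates of a proper subgroup. So $F_{t/a}$ has group $G$.

It remains to count these $t$. Let $Q=b\prod_{q_0<p\le x'}p$. By the Chinese remainder theorem, \eqref{eq:cond} holds throughout a proportion at least
\[
b^{-\rho}\,(2n)^{-\rho\,\pi(x')}=B^{-o(1)}
\]
of the $Q^\rho$ residue classes of $O_K$ modulo $Q$. Here $\pi(x')=o(\log B)$ is the number of primes up to $x'$. The prime number theorem also gives $Q=B^{(1+\eta)/2+o(1)}=o(B)$. Taking coordinates in a $\Z$-basis of $O_K$, we see that each class modulo $Q$ contains $\gg(B/Q)^{\rho}$ elements of height at most $B$. This gives at least $B^{\rho-o(1)}$ elements in all.
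\end{proof}

\subsection{Proof of theorem \ref{th:HM}}
Since $r\ge2$, there is a branch point $\beta\ne\infty$. Let $e\ge2$ be its ramification index and put $L=K(\beta)$. The next lemma is a weak form of Beckmann's description of inertia in specializations \cite{Be}. We prove it by the classical descent argument of Chevalley and Weil.

\begin{lemma}\label{lem:ram}
There is an integer $m\ge1$ with $m\beta\in O_L$ and the following property. If $t\in O_K$ is not a branch point and $d=N_{K/\Q}(d_{F_t/K})$, then
\[
t-\beta\ \in\ O_L[1/(md)]^{\times}\cdot L^{\times e}.
\]
\end{lemma}

\begin{proof}
The ring $R_L=R\otimes_KL$ is the coordinate ring of a smooth, geometrically connected affine curve, so it is a Dedekind domain. As the cover is Galois, $(T-\beta)R_L=J^e$ for some ideal $J$. Write $J=(z_1,z_2)$. Comparing valuations shows that $J^e=(z_1^e,z_2^e)$. So there are $\lambda_i,\mu_i\in R_L$ with
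\begin{equation}\label{eq:ideal}
z_i^e=\lambda_i\,(T-\beta)\quad(i=1,2),\qquad T-\beta=\mu_1z_1^e+\mu_2z_2^e .
\end{equation}
Choose $m$ so that $m\beta\in O_L$, the six elements $z_i,\lambda_i,\mu_i$ are integral over $O_L[1/m][T]$, and the ring $O_L[1/m]$ is principal. The last condition can be met because the class group of $L$ is finite.

The specialization map $R\to F_t$ extends to an $L$-algebra map $\varphi:R_L\to LF_t$ with $\varphi(T)=t$. Let $v$ be the valuation, with value group $\Z$, at a prime of $L$ not dividing $md$. This prime is unramified in $LF_t$, so $v$ extends to $LF_t$ with the same value group. The images under $\varphi$ of the six elements are integral at $v$. Hence \eqref{eq:ideal} gives
\[
v(t-\beta)=e\,\min\bigl(v(\varphi(z_1)),\,v(\varphi(z_2))\bigr)\in e\Z .
\]
Thus $t-\beta$ generates the $e$-th power of an ideal in the principal ring $O_L[1/(md)]$.
\end{proof}

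\begin{proof}[Proof of theorem \ref{th:HM}]
For $t\in\cH$, let $\kappa(t)$ be the class of $t-\beta$ in $L^\times/L^{\times e}$. We bound $|\kappa(\cH)|$ from above and from below.

\emph{Each field accounts for few classes.} Let $E$ be one of the fields $F_t$, $t\in\cH$, and put $d=N_{K/\Q}(d_{E/K})$. By lemma \ref{lem:disc}, $d\ll B^{\rho\delta_F}$. Let $s$ be the number of primes dividing $md$, so that $2^s\le\tau(md)\le B^{o(1)}$. By Dirichlet's unit theorem, the group $O_L[1/(md)]^\times$ is generated by at most $[L:\Q](s+1)$ elements. So, by lemma \ref{lem:ram}, the $t\in\cH$ with $F_t=E$ give at most $e^{[L:\Q](s+1)}\le B^{o(1)}$ classes $\kappa(t)$. Summing over $E$, we get
\begin{equation}\label{eq:upper}
|\kappa(\cH)|\le \cN(\cH)\,B^{o(1)} .
\end{equation}

\emph{Few pairs have the same class.} Let $W$ be the number of pairs $(t,t')\in\cH^2$ with $\kappa(t)=\kappa(t')$. There are $O(B^\rho)$ elements of $O_K$ of height at most $2B$. So the pairs with $t=t'$ contribute $O(B^{\rho})$, and for the other pairs there are $O(B^\rho)$ possible values of $h=m(t'-t)\ne0$. Fix $h$ and put $u=m(t-\beta)$. Then $u$ and $u+h=m(t'-\beta)$ are non-zero elements of $O_L$ of height $O(B)$, and their quotient is an $e$-th power. By proposition C, there are at most $B^{o(1)}$ values of $u$, and each of them determines the pair. Hence $W\le B^{\rho+o(1)}$.

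The Cauchy--Schwarz inequality, applied to the sizes of the fibres of $\kappa$, and \eqref{eq:upper} now give
\[
|\cH|^2\ \le\ |\kappa(\cH)|\cdot W\ \le\ \cN(\cH)\,B^{\rho+o(1)} .\qedhere
\]
\end{proof}

\begin{thebibliography}{BWX26}

\bibitem[Bec91]{Be} S. Beckmann, \emph{On extensions of number fields obtained by specializing branched coverings}, J. Reine Angew. Math. \textbf{419} (1991), 27--53.

\bibitem[Bil18]{Bi} Yu. Bilu, \emph{Counting number fields in fibers} (with an appendix by J. Gillibert), Math. Z. \textbf{288} (2018); arXiv:1606.02341.

\bibitem[BG18]{BG} Yu. Bilu and J. Gillibert, \emph{Chevalley--Weil theorem and subgroups of class groups}, Israel J. Math. \textbf{226} (2018); arXiv:1606.03128.

\bibitem[BL16]{BL} Yu. Bilu and F. Luca, \emph{Diversity in parametric families of number fields}, arXiv:1607.00904.

\bibitem[BWX26]{BWX} R. de la Bret\`eche, V. Y. Wang and M. W. Xu, \emph{Random multiplicative functions and making squares from polynomial values}, arXiv:2607.06398.

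\bibitem[D\`eb17]{De} P. D\`ebes, \emph{On the Malle conjecture and the self-twisted cover}, Israel J. Math. \textbf{218} (2017); arXiv:1404.4074.

\bibitem[DG12]{DG} P. D\`ebes and N. Ghazi, \emph{Galois covers and the Hilbert--Grunwald property}, Ann. Inst. Fourier \textbf{62} (2012), 989--1013.

\bibitem[DZ94]{DZ} R. Dvornicich and U. Zannier, \emph{Fields containing values of algebraic functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 421--443.

\bibitem[ES86]{ES} J.-H. Evertse and J. H. Silverman, \emph{Uniform bounds for the number of solutions to $Y^n=f(X)$}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 237--248.

\bibitem[Ful69]{Fu} W. Fulton, \emph{Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. (2) \textbf{90} (1969), 542--575.

\bibitem[Mal02]{Ma} G. Malle, \emph{On the distribution of Galois groups}, J. Number Theory \textbf{92} (2002), 315--329.

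\bibitem[Mot18]{Mo} F. Motte, \emph{On the Malle conjecture and the Grunwald problem}, arXiv:1812.11376.

\bibitem[PS22]{PS} M. Paredes and R. Sasyk, \emph{Effective Hilbert's irreducibility theorem for global fields}, arXiv:2202.10420.

\bibitem[Zan98]{Za} U. Zannier, \emph{On the number of times a root of $f(n,x)=0$ generates a field containing a given number field}, J. Number Theory \textbf{72} (1998), 1--12.

\end{thebibliography}

\end{document}
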